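\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem*{vexagain}{Theorem \ref{thm:vex}}
\newtheorem*{genagain}{Theorem \ref{thm:general}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\diam}{diam}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wh}{\widehat{w}}

\begin{document}

\title[Bubble sort and graphs of reduced words]{Vexillary permutations, bubble sort and diameters of graphs of reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reiner and Roichman conjectured that any two reduced words of a permutation $w$ are related by at most $|L_2(w)|$ commutation and braid moves, where $L_2(w)$ is the set of rank two root subsystems inverted by $w$. We prove this for all vexillary permutations. For an arbitrary permutation, we prove it up to an error equal to the smaller of the numbers of $231$ and $312$ patterns, plus half the number of $321$ patterns. The main tool is a pair of paths in the graph of reduced words which extract a pass of bubble sort from the two ends of a word. The conjecture itself remains open in general.
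\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In \cite{tits}, Tits showed that any two reduced words of a permutation $w$ can be transformed into one another by the \emph{moves}
\begin{equation} \label{eq:moves}
p\,q \leftrightarrow q\,p \quad (|p-q| \geq 2), \qquad\qquad p\,(p+1)\,p \leftrightarrow (p+1)\,p\,(p+1).
\end{equation}
That is, the graph $G(w)$ whose vertices are the reduced words of $w$, and whose edges are these moves, is connected. Dehornoy and Autord \cite{dehornoyautord} proved that for the longest permutation $w_0 \in S_n$, the diameter of this graph has order $n^4$.

Reiner and Roichman \cite{reinerroichman} computed the diameter of $G(w_0)$ exactly. They compared $\diam G(w)$ with the size of the set $L_2(w)$ of rank two root subsystems all of whose positive roots are inversions of $w$. Writing $N_v(w)$ for the number of occurrences of the pattern $v$ in $w$, one has
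\begin{equation} \label{eq:L2}
|L_2(w)| = \#\{\text{pairs of disjoint inversions of $w$}\} + N_{321}(w).
\end{equation}
They showed that $\diam G(w_0) = |L_2(w_0)|$, and their results give $\diam G(w) \leq 2|L_2(w)|$ for every $w$ \cite[Section 5]{reinerroichman}. They also proposed the following bounds.

\begin{conj}[{\cite[Conjecture 5.9]{reinerroichman}}] \label{conj:RR}
For every permutation $w$,
\[
\tfrac12 |L_2(w)| \leq \diam G(w) \leq |L_2(w)|.
\]
\end{conj}

The lower bound is a theorem of Gaetz and Gao \cite{gaetzgao}. The upper bound is elementary when $w$ avoids $321$, since then only commutations occur. Dahlberg and Kim \cite{dahlbergkim} found recursions for the diameter of direct sums and of certain skew sums, and deduced that the upper bound holds, with equality, when $w$ avoids $231$ or avoids $312$.

A permutation is \emph{vexillary} if it avoids $2143$. Our first main theorem settles Conjecture~\ref{conj:RR} for this class.

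\begin{thm} \label{thm:vex}
If $w$ is vexillary, then $\diam G(w) \leq |L_2(w)|$.
\end{thm}

The bound is attained by $w_0$. Up to polynomial factors, $S_n$ contains $9^n$ vexillary permutations \cite{regev,west}, while $4^n$ permutations avoid a given pattern of length three. Vexillary permutations need not decompose as direct or skew sums, so the recursions of \cite{dahlbergkim} do not apply to them in general.

We do not prove the upper bound for all permutations. Our second main theorem proves it up to an error which counts only patterns of length three.

\begin{thm} \label{thm:general}
For every permutation $w$,
\[
\diam G(w) \leq |L_2(w)| + \min\bigl(N_{231}(w),\, N_{312}(w)\bigr) + \tfrac12 N_{321}(w).
\]
\end{thm}

As a corollary, if $(c_1, \ldots, c_n)$ is the Lehmer code of $w$, then the diameter of $G(w)$ is at most $\sum_{i<j} c_ic_j$.

As in \cite{reinerroichman} and \cite{dahlbergkim}, we join two given words in two different ways and average the lengths. For $w_0$, one can move all the crossings of a single wire to the beginning of a word, or to its end. This works because the wire crosses every other wire, and most permutations have no such wire. We use a pass of bubble sort in its place. The local relations which carry the pass through a word are the familiar ones for moving a letter through an increasing word, as in Edelman--Greene insertion \cite{edelmangreene}.

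In Section~\ref{sec:background}, we fix notation and compute the effect of bubble sort on $|L_2(w)|$. In Section~\ref{sec:histories}, we introduce histories, each of which encodes two words and two sequences of moves relating them. Section~\ref{sec:lifts} applies this construction to reduced words and derives a recursive bound on the diameter. We prove Theorem~\ref{thm:vex} in Section~\ref{sec:vex} and Theorem~\ref{thm:general} in Section~\ref{sec:general}. Section~\ref{sec:future} discusses what remains open.

\bigskip

\section{Background}
\label{sec:background}

\subsection{Inversions and patterns}

We write $w \in S_n$ in one-line notation. An \emph{occurrence} of a pattern $v$ in $w$ is a subsequence of $w$ whose entries are in the same relative order as those of $v$, and $w$ \emph{avoids} $v$ if there is no occurrence. Note that $N_v(w) = N_{v^{-1}}(w^{-1})$.

\begin{defn}
An \emph{inversion} of $w$ is a pair of values $(a,b)$ such that $a > b$ and $a$ lies to the left of $b$. We call $a$ its \emph{top} and $b$ its \emph{bottom}. Let $\ell(w)$ be the number of inversions of $w$, and $\beta_b(w)$ the number with bottom $b$.
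\end{defn}

We will use two statistics which count unordered pairs of inversions. Set
\[
E(w) = \sum_{b < b'} \beta_b(w)\beta_{b'}(w) \qquad \text{and} \qquad T(w) = N_{312}(w) + N_{321}(w).
\]
Then $E(w)$ counts the pairs with different bottoms, and $T(w)$ counts the pairs with the same top.

\begin{lem} \label{lem:L2}
For every permutation $w$, we have $|L_2(w)| = E(w) - T(w)$.
\end{lem}

\begin{proof}
The right side counts pairs of inversions with different tops and different bottoms. Either the two inversions are disjoint, or they have the form $(a,b), (b,c)$. Pairs of the second kind correspond to occurrences of $321$. Now apply \eqref{eq:L2}.
\end{proof}

\subsection{Sorting words}

A \emph{word} is a finite sequence of positive integers. A word acts on a permutation one letter at a time, from left to right, with the letter $p$ exchanging the entries in positions $p$ and $p+1$.

\begin{defn}
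A \emph{sorting word} of $w$ is a word of length $\ell(w)$ which takes $w$ to the identity.
\end{defn}

A sorting word exchanges the two values of each inversion exactly once, and exchanges no other pair. The sorting words of $w$ are the reversals of its reduced words. Since reversal preserves the moves \eqref{eq:moves}, we may take the sorting words to be the vertices of $G(w)$. For the same reason, $G(w) \cong G(w^{-1})$.

For any words $x$ and $x'$, let $d(x,x')$ be the least number of moves \eqref{eq:moves} taking $x$ to $x'$, or $\infty$ if there is no such sequence. Let $x^+$ be the word obtained by adding $1$ to every letter of $x$. Clearly $d(x^+, x'^+) \leq d(x,x')$, and attaching a common prefix or suffix to two words does not increase their distance.

\subsection{Bubble sort}

Let $w \in S_n$ be a permutation other than the identity. A \emph{record} of $w$ is an entry larger than every entry to its left, and we call the remaining entries \emph{particles}. Thus the particles are exactly the bottoms of inversions. Let $r_1 < \cdots < r_m = n$ be the records, and let $k = n - m$ be the number of particles. Write
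\[
w = r_1\, U_1\, r_2\, U_2 \cdots r_m\, U_m,
\]
where each $U_j$ is a possibly empty sequence of particles. One pass of bubble sort moves each $r_j$ across $U_j$; see \cite[Section 5.2.2]{knuth}. The last entry is then $n$, and we delete it.

\begin{defn}
With notation as above, let
\[
\wh = U_1\, r_1\, U_2\, r_2 \cdots U_{m-1}\, r_{m-1}\, U_m \in S_{n-1}.
\]
For a particle $v$, let $j(v)$ be the index with $v \in U_{j(v)}$, and set
\[
I(v) = \{ j : (r_j, v) \text{ is an inversion of } w\} = \{ j \leq j(v) : r_j > v\}.
\]
Let $\sigma(w)$ be the number of inversions of $w$ whose top is a particle.
\end{defn}

The set $I(v)$ is a nonempty interval of integers with maximum $j(v)$. The inversions of $\wh$ are those of $w$ other than the $k$ inversions $(r_{j(v)}, v)$. In particular, $\ell(\wh) = \ell(w) - k$, and $\beta_v(\wh) = \beta_v(w) - 1$ for every particle $v$ of $w$.

\begin{lem} \label{lem:differences}
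We have the following identities.
\begin{enumerate}[\upshape (a)]
\item $E(w) - E(\wh) = (k-1)\ell(w) - \binom{k}{2}$.
\item $T(w) - T(\wh)$ is the number of pairs $\{u,v\}$ of particles with $I(u) \cap I(v) \neq \emptyset$.
\item $N_{321}(w) - N_{321}(\wh) = \sigma(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference in (a) is the sum of $\beta_u(w) + \beta_v(w) - 1$ over all pairs of particles, and $\sum_v \beta_v(w) = \ell(w)$.

For (b), fix two particles $u, v$ and count the entries $a$ for which $(a,u)$ and $(a,v)$ are both inversions. The particles $a$ with this property are the same in $w$ and in $\wh$. The records with this property in $w$ are indexed by $I(u) \cap I(v)$. Passing to $\wh$ deletes the maximum of each of the two intervals, and this removes exactly one element from their intersection, unless the intersection is empty.

For (c), an occurrence of $321$ in $w$ or in $\wh$ ends with an inversion $(u,v)$ between two particles of $w$. Each of these $\sigma(w)$ inversions ends $\beta_u(w)$ occurrences in $w$, and $\beta_u(w)-1$ occurrences in $\wh$.
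\end{proof}

\begin{ex} \label{ex:42513}
The permutation $w = 42513$ has records $4, 5$ and particles $2,1,3$. Here $I(2) = \{1\}$, $I(1) = I(3) = \{1,2\}$, and $\wh = 2413$. We have $|L_2(w)| = 11 - 4 = 7$ and $|L_2(\wh)| = 2 - 1 = 1$.
\end{ex}

\bigskip

\section{Histories and their words}
\label{sec:histories}

No permutation appears in this section. Fix $k \geq 1$.

\begin{defn}
A \emph{state} is a vector of integers $z = (z_1, \ldots, z_k)$ with $0 \leq z_1 \leq \cdots \leq z_k$. There are two kinds of \emph{events} leading from a state $z$ to a state $z'$.
\begin{itemize}
\item A \emph{step} at $i$ lowers $z_i$ by $1$ and fixes the other coordinates.
\item A \emph{swap} at $i$ requires $z_i = z_{i+1}$, and has $z' = z$.
\end{itemize}
An event at $i$ is \emph{odd} or \emph{even} according to the parity of $z_i$. A \emph{history} is a sequence of consecutive events leading from a state whose coordinates are all odd to a state whose coordinates are all even.
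\end{defn}

A state describes two configurations of $k$ objects on a line. The $i$th object has position $i + \lceil z_i/2 \rceil$ in the upper configuration, and position
\[
p_i(z) = i + \lfloor z_i/2 \rfloor
\]
in the lower one. A step moves one object to the left in one configuration, and a swap exchanges two neighboring objects in both. Recording the positions involved, we assign to an event at $i$ leading out of $z$ an \emph{upper word} and a \emph{lower word}:
\[
\begin{array}{l|cc}
 & \text{upper word} & \text{lower word}\\
\hline
\text{odd step} & p_i(z) & \text{empty}\\
\text{even step} & \text{empty} & p_i(z) - 1\\
\text{odd swap} & p_i(z) + 1 & p_i(z)\\
\text{even swap} & p_i(z) & p_i(z)
\end{array}
\]
The upper and lower words of a history are obtained by concatenating those of its events.

Call an index $i$ odd or even in the state $z$ according to the parity of $z_i$. A \emph{block} of $z$ is a maximal set of indices on which $z$ is constant. For $i < j$,
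\begin{equation} \label{eq:spacing}
p_j(z) - p_i(z) = (j - i) + \bigl(\lfloor z_j/2 \rfloor - \lfloor z_i/2 \rfloor\bigr) \geq j - i.
\end{equation}
We say that two letters \emph{commute} if they differ by at least $2$. By \eqref{eq:spacing}, we have the following fact.
\begin{itemize}
\item[$(*)$] If $i$ and $j$ lie in different blocks of $z$, and $z_i \equiv z_j \pmod 2$, then $p_i(z)$ and $p_j(z)$ commute.
\end{itemize}

\begin{defn}
Given a state $z$, define two orders on the indices. The order $\up$ is $1, 2, \ldots, k$. The order $\dn$ lists the blocks of $z$ from last to first, with each block in increasing order. For $\epsilon \in \{\up, \dn\}$, let $A_\epsilon(z)$ be the word formed by the letters $p_i(z)$ with $z_i$ odd, read in the order $\epsilon$. Define $B_\epsilon(z)$ in the same way from the letters with $z_i$ even.
\end{defn}

We will carry the words $A_\epsilon(z)$ backward through a history, and the words $B_\epsilon(z)$ forward. The next definition keeps track of the number of moves this takes. For a step at $i$ leading out of $z$, and an index $j \neq i$, define the \emph{gap}
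\[
g_j = \begin{cases} z_j - z_i & \text{if $j > i$,}\\ (z_i - 1) - z_j & \text{if $j < i$.} \end{cases}
\]
This is the smaller of the two distances between coordinates $i$ and $j$, measured before and after the step. In particular $g_j \geq 0$.

\begin{defn} \label{defn:cost}
The \emph{costs} $c_\up$ and $c_\dn$ of a swap are both $k-1$. The costs of a step are
\[
c_\up = \#\{j : g_j \text{ is odd}\} \qquad \text{and} \qquad c_\dn = \#\{j : g_j \text{ is even and positive}\}.
\]
The cost $c_\epsilon(H)$ of a history $H$ is the sum of the costs $c_\epsilon$ of its events.
\end{defn}

\begin{lem} \label{lem:event}
Let $\epsilon \in \{\up,\dn\}$, and consider an event from $z$ to $z'$ with upper word $x$, lower word $y$ and cost $c_\epsilon$. Then
\[
d\bigl(x\,A_\epsilon(z'),\ A_\epsilon(z)\,y\bigr) + d\bigl(B_\epsilon(z)\,x,\ y^+ B_\epsilon(z')\bigr) \leq c_\epsilon.
\]
\end{lem}

\begin{proof}
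Say the event is at $i$, put $p = p_i(z)$, and drop $\epsilon$ from the notation for $A$ and $B$. If the event is a step, then $i$ is the first index of its block in $z$, and the last index of its block in $z'$. The letters and the relative order of the other indices do not change.

Suppose the event is an odd step, so $x = p$ and $y$ is empty. Then $A(z')$ is $A(z)$ with $p$ deleted, and $B(z')$ is $B(z)$ with $p$ inserted. We must move $p$ across the letters which precede it in $A(z)$, and across those which follow it in $B(z')$. All of these commute with $p$ by $(*)$. For $\epsilon = \up$, they come from the odd indices $j < i$ and the even indices $j > i$, which are exactly the indices with $g_j$ odd. For $\epsilon = \dn$, they come from the odd indices with $z_j > z_i$ and the even indices with $z_j < z_i - 1$, which are exactly those with $g_j$ even and positive.

Suppose the event is an even step, so $x$ is empty, $y = p-1$ and $y^+ = p$. Now $A(z')$ is $A(z)$ with $p-1$ inserted, and $B(z')$ is $B(z)$ with $p$ deleted. We must move $p-1$ across the letters which follow it in $A(z')$, and $p$ across the letters which precede it in $B(z)$. Again these are commutations by $(*)$. For $\epsilon = \up$, the letters crossed come from the odd indices $j > i$ and the even indices $j < i$, which are those with $g_j$ odd. For $\epsilon = \dn$, they come from the odd indices with $z_j < z_i - 1$ and the even indices with $z_j > z_i$, which are those with $g_j$ even and positive.

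Finally, suppose the event is a swap. Let $C$ be whichever of $A(z)$ and $B(z)$ contains the letters of the indices $i$ and $i+1$, and let $C'$ be the other word. In either order we have
\[
C = C_1\, p\,(p+1)\, C_2.
\]
If $p+2$ occurs in $C$, then by \eqref{eq:spacing} and $(*)$ it comes from the index $i+2$ in the same block as $i$, so it lies in $C_2$. Likewise, if $p-1$ occurs in $C$ then it lies in $C_1$. Hence $p+1$ commutes with every letter of $C_1$, and $p$ with every letter of $C_2$. Using one braid move and $|C|-2$ commutations, we get
\begin{equation} \label{eq:braidthrough}
d\bigl((p+1)\,C,\ C\,p\bigr) \leq |C| - 1.
\end{equation}

For an odd swap, $C = A(z)$, and \eqref{eq:braidthrough} bounds the first distance in the lemma. An even index $j > i+1$ has $\lfloor z_j/2 \rfloor > \lfloor z_i/2 \rfloor$, so $p_j(z) \geq p+3$, while any $j < i$ has $p_j(z) \leq p-1$. Thus $x = y^+ = p+1$ commutes with every letter of $C'$, and the second distance is at most $|C'|$.

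For an even swap, $C = B(z)$, and \eqref{eq:braidthrough} bounds the second distance. An odd index $j < i$ has $\lfloor z_j/2 \rfloor < \lfloor z_i/2 \rfloor$, so $p_j(z) \leq p-2$, while any $j > i+1$ has $p_j(z) \geq p+2$. Thus $x = y = p$ commutes with every letter of $C'$, and the first distance is at most $|C'|$. In both cases the total is at most $|C| + |C'| - 1 = k-1$.
\end{proof}

\begin{thm} \label{thm:transport}
Let $H$ be a history from $z$ to $z'$ with upper word $x$ and lower word $y$. For each $\epsilon \in \{\up,\dn\}$,
\[
d\bigl(x,\ A_\epsilon(z)\,y\bigr) + d\bigl(x,\ y^+ B_\epsilon(z')\bigr) \leq c_\epsilon(H).
\]
\end{thm}

\begin{proof}
Let $z = z^0, z^1, \ldots, z^N = z'$ be the states of $H$, and let $x_t$ and $y_t$ be the upper and lower words of its $t$th event. For $0 \leq t \leq N$, set
\begin{align*}
P_t &= x_1 \cdots x_t\; A_\epsilon(z^t)\; y_{t+1} \cdots y_N,\\
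Q_t &= y_1^+ \cdots y_t^+\; B_\epsilon(z^t)\; x_{t+1} \cdots x_N.
\end{align*}
The words $A_\epsilon(z^N)$ and $B_\epsilon(z^0)$ are empty, so $P_N = Q_0 = x$. Also $P_0 = A_\epsilon(z)\,y$ and $Q_N = y^+B_\epsilon(z')$. By Lemma~\ref{lem:event}, the sum $d(P_t, P_{t-1}) + d(Q_{t-1}, Q_t)$ is at most the cost of the $t$th event. Summing over $t$ gives the result.
\end{proof}

\begin{ex} \label{ex:history}
Take $k = 3$ and consider the history
\begin{multline*}
(1,3,3) \to (1,2,3) \to (1,1,3) \xrightarrow{\text{swap at } 1} (1,1,3) \to (1,1,2)\\
\to (1,1,1) \to (0,1,1) \to (0,0,1) \to (0,0,0).
\end{multline*}
Its upper word is $x = 324123$, its lower word is $y = 213$, and $c_\up = 6$. We have $A_\up(1,3,3) = 134$ and $B_\up(0,0,0) = 123$. The word $y^+\,123$ is $x$ itself, and $134\,y$ is reached in six moves:
\[
324123 \to 321423 \to 321243 \to 312143 \to 132143 \to 132413 \to 134213.
\]
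\end{ex}

\bigskip

\section{Sorting words as histories}
\label{sec:lifts}

Let $w$ be a permutation with $k \geq 1$ particles, and let $x = x_1 \cdots x_\ell$ be a sorting word of $w$. From now on, the terms record and particle always refer to the records and particles of $w$, even after $w$ has been partly sorted.

For $0 \leq t \leq \ell$, apply $x_1 \cdots x_t$ to $w$, and let $\eta^t_i$ be the number of records to the left of the $i$th particle from the left. That particle is then in position $i + \eta^t_i$. No record is the bottom of an inversion, so each letter $x_t$ is of one of two types.
\begin{itemize}
\item A \emph{record letter} at $i$ moves the $i$th particle left across a record. It lowers $\eta_i$ by $1$, and $x_t = i + \eta^{t-1}_i - 1$.
\item A \emph{particle letter} at $i$ exchanges the $i$th and $(i+1)$st particles. It leaves $\eta$ unchanged. Here $\eta^{t-1}_i = \eta^{t-1}_{i+1}$ and $x_t = i + \eta^{t-1}_i$.
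\end{itemize}
There are $\sigma(w)$ particle letters. The vectors $\eta^0$ and $\eta^\ell$ depend only on $w$, and hence so do the states
\[
z^{\mathrm{in}} = (2\eta^0_1 - 1, \ldots, 2\eta^0_k - 1) \qquad \text{and} \qquad z^{\mathrm{out}} = (2\eta^\ell_1, \ldots, 2\eta^\ell_k).
\]

\begin{defn}
A \emph{lift} of $x$ is a history from $z^{\mathrm{in}}$ to $z^{\mathrm{out}}$ whose upper word is $x$.
\end{defn}

All of our lifts come from the following lemma, in which vectors are compared coordinatewise.

\begin{lem} \label{lem:makelift}
Suppose $z^{\mathrm{in}} = Z^0 \geq Z^1 \geq \cdots \geq Z^\ell = z^{\mathrm{out}}$ are states such that
\begin{enumerate}[\upshape (i)]
\item $\lceil Z^t_i/2 \rceil = \eta^t_i$ for all $i$ and $t$, and
\item $Z^{t-1}_i = Z^{t-1}_{i+1}$ whenever $x_t$ is a particle letter at $i$.
\end{enumerate}
Then $x$ has a lift made of $\ell$ pieces, with the $t$th piece leading from $Z^{t-1}$ to $Z^t$. The piece for a record letter consists of steps. The piece for a particle letter at $i$ consists of a swap at $i$, followed by zero or more steps.
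\end{lem}

\begin{proof}
Any two states $z \geq z'$ can be joined by steps. Indeed, if $i$ is the least index with $z_i > z'_i$, then lowering $z_i$ gives a state, since $z_j = z'_j \leq z'_i \leq z_i - 1$ for all $j < i$. Together with (ii), this shows that pieces of the stated form exist.

A step at $j$ lowers $\lceil z_j/2 \rceil$ if and only if it is odd. So by (i), the piece for a particle letter at $i$ contains no odd step. Its upper word is that of the swap, namely $i + \eta_i^{t-1} = x_t$. The piece for a record letter at $i$ contains exactly one odd step. This step is at $i$ and starts from the value $2\eta_i^{t-1} - 1$, so the upper word of the piece is $i + \eta_i^{t-1} - 1 = x_t$.
\end{proof}

\begin{prop} \label{prop:recursion}
Let $x$ and $x'$ be sorting words of $w$, with lifts $H$ and $H'$. For each $\epsilon \in \{\up,\dn\}$,
\[
d(x,x') \leq \diam G(\wh) + \tfrac12\bigl(c_\epsilon(H) + c_\epsilon(H')\bigr).
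\]
\end{prop}

\begin{proof}
Put $A = A_\epsilon(z^{\mathrm{in}})$ and $B = B_\epsilon(z^{\mathrm{out}})$, and let $y$ and $y'$ be the lower words of $H$ and $H'$. The blocks of $z^{\mathrm{in}}$ correspond to the nonempty sequences $U_j$. If $r_j$ is in position $q$ of $w$, then the block of $U_j$ contributes the factor $q\,(q+1) \cdots (q + |U_j| - 1)$ to $A$, and this factor moves $r_j$ across $U_j$. Different factors act on disjoint sets of positions. Thus $A$ takes $w$ to the permutation consisting of $\wh$ followed by $n$.

By Theorem~\ref{thm:transport}, the word $Ay$ is obtained from $x$ by moves, so it is a sorting word of $w$. Hence $y$ is a sorting word of $\wh$, and so is $y'$. In particular $d(y,y') \leq \diam G(\wh)$. The triangle inequality now gives
\begin{align*}
d(x,x') &\leq d(x, Ay) + \diam G(\wh) + d(Ay', x'),\\
d(x,x') &\leq d(x, y^+B) + \diam G(\wh) + d(y'^+B, x').
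\end{align*}
Average these inequalities, and apply Theorem~\ref{thm:transport} to $H$ and to $H'$.
\end{proof}

\bigskip

\section{Vexillary permutations}
\label{sec:vex}

The feature of a vexillary permutation that we use is that a single record crosses all of the particles.

\begin{lem} \label{lem:vexstructure}
Let $w$ be a vexillary permutation other than the identity.
\begin{enumerate}[\upshape (a)]
\item There is an index $h$ which lies in $I(v)$ for every particle $v$.
\item The permutation $\wh$ is vexillary.
\item $|L_2(w)| - |L_2(\wh)| = (k-1)(\ell(w) - k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $u$ and $v$ are particles with $\max I(u) < \min I(v)$. Then $j(u) < j(v)$, and $r_{j(u)} < v$ because $j(u) \notin I(v)$. So $r_{j(u)}\, u\, r_{j(v)}\, v$ is an occurrence of $2143$, which is impossible. Therefore $h = \min_v j(v)$ lies in all of the intervals $I(v)$, proving (a).

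For (b), suppose $a\,u\,a'\,v$ is a subsequence of $\wh$ with $u < a < v < a'$. The inversions $(a,u)$ and $(a',v)$ are also inversions of $w$. In particular $u$ and $v$ are particles, so they appear in the same order in $w$ as in $\wh$. Since $w$ avoids $2143$, the entry $a'$ must precede $u$ in $w$. Thus $(a',u)$ is an inversion of $w$ but not of $\wh$, which means that $a' = r_{j(u)}$. Since $a'$ precedes $v$ in $\wh$, we get $j(u) < j(v)$. But then $a\,u\,r_{j(v)}\,v$ is an occurrence of $2143$ in $w$, a contradiction.

By (a), any two of the intervals $I(v)$ meet. So Lemmas~\ref{lem:L2} and~\ref{lem:differences} give $|L_2(w)| - |L_2(\wh)| = (k-1)\ell(w) - 2\binom{k}{2}$, which is (c).
\end{proof}

\begin{lem} \label{lem:vexlift}
If $w$ is vexillary and has $k \geq 1$ particles, then every sorting word of $w$ has a lift $H$ with $c_\up(H) = (k-1)(\ell(w) - k)$.
\end{lem}

\begin{proof}
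Take $h$ as in Lemma~\ref{lem:vexstructure}(a). Every particle starts to the right of $r_h$ and ends to its left, so $\eta^0_i \geq h > \eta^\ell_i$ for all $i$. Define
\[
Z^t_i = \begin{cases} 2\eta^t_i - 1 & \text{if $\eta^t_i \geq h$,}\\ 2\eta^t_i & \text{if $\eta^t_i < h$.} \end{cases}
\]
Then $Z^0 = z^{\mathrm{in}}$ and $Z^\ell = z^{\mathrm{out}}$. Since $Z^t_i$ is an increasing function of $\eta^t_i$ alone, the other hypotheses of Lemma~\ref{lem:makelift} hold as well. Let $H$ be the resulting lift. We compute the cost $c_\up$ of each of its pieces.

The piece for a particle letter is a single swap, and costs $k-1$.

The piece for a record letter at $i$ with $\eta^{t-1}_i \neq h$ consists of two steps at $i$. For each $j \neq i$, the gaps $g_j$ of these two steps differ by $1$, so exactly one of them is odd. This piece also costs $k-1$.

The piece for a record letter at $i$ with $\eta^{t-1}_i = h$ is a single step, from $2h-1$ to $2h-2$. Every $j > i$ has $\eta^{t-1}_j \geq h$, so its coordinate is odd. Every $j < i$ has $\eta^{t-1}_j < h$, so its coordinate is even. All of the gaps are therefore even, and this piece costs $0$.

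There is exactly one letter of the last kind for each $i$. The other $\ell(w) - k$ letters each cost $k-1$.
\end{proof}

\begin{ex}
For $w = 42513$ we must take $h = 1$. The lift of the sorting word $324123$ is the history in Example~\ref{ex:history}. Its cost $6$ agrees with the difference $|L_2(w)| - |L_2(\wh)|$ found in Example~\ref{ex:42513}.
\end{ex}

We can now prove our first main result.

\begin{vexagain}
If $w$ is vexillary, then $\diam G(w) \leq |L_2(w)|$.
\end{vexagain}

\begin{proof}
We induct on $\ell(w)$. For the identity both sides are $0$. Otherwise, Proposition~\ref{prop:recursion} with $\epsilon = \up$, Lemma~\ref{lem:vexlift} and Lemma~\ref{lem:vexstructure}(c) give
\[
\diam G(w) \leq \diam G(\wh) + |L_2(w)| - |L_2(\wh)|.
\]
By Lemma~\ref{lem:vexstructure}(b), the inductive hypothesis applies to $\wh$.
\end{proof}

For $u \in S_a$ and $v \in S_b$, the \emph{direct sum} $u \oplus v \in S_{a+b}$ consists of the entries of $u$, followed by the entries of $v$ each increased by $a$.

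\begin{cor} \label{cor:sums}
Conjecture~\ref{conj:RR} holds for every direct sum of vexillary permutations.
\end{cor}

\begin{proof}
The lower bound holds for all permutations by \cite[Theorem 1.1]{gaetzgao}. Dahlberg and Kim \cite[Section 3]{dahlbergkim} proved that
\[
\diam G(u \oplus v) = \diam G(u) + \diam G(v) + \ell(u)\ell(v).
\]
By \eqref{eq:L2}, the statistic $|L_2|$ satisfies the same identity. So the upper bound follows from Theorem~\ref{thm:vex}.
\end{proof}

\bigskip

\section{Arbitrary permutations}
\label{sec:general}

When $w$ contains $2143$, the intervals $I(v)$ need not have a common point, and we need another rule for choosing the parities in a lift. We also use both of the orders $\up$ and $\dn$.

\begin{lem} \label{lem:generallift}
If $w$ has $k \geq 1$ particles, then every sorting word $x$ of $w$ has a lift $H$ with
\[
\tfrac12\bigl(c_\up(H) + c_\dn(H)\bigr) \leq (k-1)\ell(w) - \binom{k}{2} - \tfrac12\sigma(w).
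\]
\end{lem}

\begin{proof}
Consider the permutation obtained by applying $x_1 \cdots x_t$ to $w$. A \emph{run} is a maximal sequence of consecutive particles in it. Call a particle \emph{finished} if every record to its left is smaller than it. Define
\[
Z^t_i = \begin{cases} 2\eta^t_i & \text{if the $i$th particle, or one before it in its run, is finished,}\\ 2\eta^t_i - 1 & \text{otherwise.} \end{cases}
\]
The vector $Z^t$ is weakly increasing. It is nonnegative because a particle with no record to its left is finished. No particle is finished when $t = 0$ and all are finished when $t = \ell$, so $Z^0 = z^{\mathrm{in}}$ and $Z^\ell = z^{\mathrm{out}}$. Condition (i) of Lemma~\ref{lem:makelift} is clear. We must check condition (ii), and that $Z^t \leq Z^{t-1}$.

Suppose $x_t$ is a record letter at $i$. Then $Z^t_i \leq 2\eta^{t-1}_i - 2 < Z^{t-1}_i$. The particle which moves was not finished beforehand, and it is the last particle of its run afterward. So it affects no other coordinate at either time, and $Z^t_j = Z^{t-1}_j$ for $j \neq i$.

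Suppose $x_t$ is a particle letter at $i$, which turns $a\,b$ into $b\,a$. Then $a > b$, and these two particles have the same records to their left. So if $b$ is finished, then $a$ is finished. It follows that $Z^{t-1}_i = Z^{t-1}_{i+1}$. It also follows that the leftmost position in this run holding a finished particle, if there is one, does not move to the left. Hence $Z^t \leq Z^{t-1}$.

Let $H$ be the lift given by Lemma~\ref{lem:makelift}, and write $\sigma = \sigma(w)$. Then $H$ has $\sigma$ swaps. Since $x$ has $\ell - \sigma$ record letters, the number of steps in $H$ is
\[
\sum_{i=1}^k \bigl(2\eta^0_i - 1 - 2\eta^\ell_i\bigr) = 2(\ell - \sigma) - k.
\]
Each step has $k-1$ gaps, and each nonzero gap is counted by exactly one of $c_\up$ and $c_\dn$. So if $\mu$ is the total number of zero gaps over all steps of $H$, then
\begin{align}
c_\up(H) + c_\dn(H) &= 2(k-1)\sigma + (k-1)\bigl(2(\ell - \sigma) - k\bigr) - \mu \notag\\
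&= 2(k-1)\ell - 2\binom{k}{2} - \mu. \label{eq:totalcost}
\end{align}

It remains to show that $\mu \geq \sigma$. Label the indices $1, \ldots, k$ by the particles of $w$ from left to right, and exchange the labels of $i$ and $i+1$ at each swap at $i$. Each particle then has a coordinate at every point of $H$, which is unchanged by swaps. Let $(a,b)$ be an inversion between two particles. The coordinates of $a$ and $b$ are equal when these particles are swapped. The coordinate of $a$ is odd at the start and even at the end, so some step changes it, and that step does not change the coordinate of $b$. Thus the two coordinates are not always equal. At some step, therefore, their difference passes between $0$ and $\pm 1$, and the corresponding gap is zero. A gap determines the pair of particles involved, so different inversions give different zero gaps.
\end{proof}

\begin{ex}
Take $w = 31542$, for which $I(1) = \{1\}$ and $I(4) = \{2\}$ are disjoint. The lift of $x = 34312$ is
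\begin{multline*}
(1,3,3) \to (1,2,3) \to (1,2,2) \xrightarrow{\text{swap at } 2} (1,2,2)\\ \to (1,1,2) \to (0,1,2) \to (0,0,2).
\end{multline*}
Its lower word $32$ sorts $\wh = 1342$. Here $\mu = 6$, $c_\up = 6$ and $c_\dn = 2$. For the order $\dn$, the two words in Theorem~\ref{thm:transport} are $34132$ and $43412$, and each is one move away from $x$.
\end{ex}

Our second main result follows.

\begin{genagain}
For every permutation $w$,
\[
\diam G(w) \leq |L_2(w)| + \min\bigl(N_{231}(w),\, N_{312}(w)\bigr) + \tfrac12 N_{321}(w).
\]
\end{genagain}

\begin{proof}
Put $F(w) = E(w) - \frac12 N_{321}(w)$. If $w$ is not the identity, apply Proposition~\ref{prop:recursion} to the lifts of Lemma~\ref{lem:generallift}, and average over the two choices of $\epsilon$. By parts (a) and (c) of Lemma~\ref{lem:differences}, this gives
\[
\diam G(w) \leq \diam G(\wh) + F(w) - F(\wh).
\]
Both the diameter and $F$ vanish on the identity. So by induction and Lemma~\ref{lem:L2},
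\begin{equation} \label{eq:F}
\diam G(w) \leq F(w) = |L_2(w)| + N_{312}(w) + \tfrac12 N_{321}(w).
\end{equation}
Replacing $w$ by $w^{-1}$ preserves the diameter, $|L_2|$ and $N_{321}$, and it exchanges $N_{312}$ with $N_{231}$. The theorem follows by applying \eqref{eq:F} to both permutations.
\end{proof}

Recall that the \emph{Lehmer code} of $w \in S_n$ is the vector $(c_1, \ldots, c_n)$, where $c_i$ is the number of inversions with top $w(i)$.

\begin{cor} \label{cor:code}
If $w \in S_n$ has Lehmer code $(c_1, \ldots, c_n)$, then
\[
\diam G(w) \leq \sum_{i<j} c_ic_j \qquad \text{and} \qquad \diam G(w) \leq |L_2(w)| + \frac12\binom{n}{3}.
\]
\end{cor}

\begin{proof}
We have $c_i = \beta_i(w^{-1})$, so the first inequality follows from \eqref{eq:F} applied to $w^{-1}$. The error term in Theorem~\ref{thm:general} is at most half of $N_{231}(w) + N_{312}(w) + N_{321}(w)$, which gives the second.
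\end{proof}

\bigskip

\section{Future work}
\label{sec:future}

The upper bound in Conjecture~\ref{conj:RR} is still open for general permutations. The loss in our argument can be read off from \eqref{eq:totalcost} and Lemma~\ref{lem:differences}. The averaged cost of a lift is at most $|L_2(w)| - |L_2(\wh)|$ exactly when $\mu$ is at least twice the number of pairs of particles whose intervals meet. We guarantee only one zero gap for each pair which forms an inversion, and none for the other pairs.

Gaetz and Gao \cite[Section 3.3]{gaetzgao} conjecture the stronger inequality $\diam G(w) \leq |L_2(w)| - N_{3412}(w)$. Theorem~\ref{thm:vex} confirms it for permutations avoiding both $2143$ and $3412$. Does it hold for all vexillary permutations? The cost in Lemma~\ref{lem:vexlift} equals $|L_2(w)| - |L_2(\wh)|$ for every sorting word, so our estimate would have to be sharpened.

Reiner and Roichman also conjecture that $\diam G(w) \leq |L_2(w)|$ for signed permutations. It would be interesting to find a version of Theorem~\ref{thm:transport} which allows the braid relation of length four, and with it an analogue of Theorem~\ref{thm:vex} in type $B$.

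\end{document}
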